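# A short proof of the shape theorem for internal DLA on mated-CRT maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bou-Rabee and Gwynne proved that internal DLA and the divisible sandpile on the mated-CRT map converge to Liouville quantum gravity harmonic balls. We give a short proof of both results. The inner bound follows by applying the mean value inequality for harmonic balls to a subsequential limit of Green kernels, which need not be identified. The outer bound follows from a first-moment recursion. Both rest on one elementary hitting estimate.

## 1. Introduction

Fix $\gamma\in(0,2)$. Let $h$ be the circle-average embedding of a $\gamma$-quantum cone, and let $\mu$ be its Liouville quantum gravity (LQG) area measure. Let $\eta$ be an independent whole-plane space-filling $\mathrm{SLE}_{16/\gamma^2}$, parametrized so that $\eta(0)=0$ and $\mu(\eta([a,b]))=b-a$.

The *mated-CRT map* $\mathcal G^\varepsilon$ has vertex set $\varepsilon\mathbb Z$ and root $o=0$. A vertex $x$ has *cell* $H_x=\eta([x-\varepsilon,x])$ and *position* $\eta(x)$. Two vertices are joined by one edge for each non-singleton component of the intersection of their cells [5]. This graph is infinite, connected and locally finite. The cells cover $\mathbb C$, have mass $\varepsilon$, and overlap in $\mu$-null sets.

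*Internal DLA* (IDLA) starts from $A_0=\varnothing$. To form $A_k$, run a fresh simple random walk from $o$ and add to $A_{k-1}$ the first vertex outside $A_{k-1}$ that it visits. We say that the walk *settles* there.

The *divisible sandpile* starts with a given mass at $o$. In each round, every vertex with mass above $1$ sends the excess equally along its edges. The sandpile cluster is the support of the limiting configuration.

Let $(\Lambda_t)_{t>0}$ be the harmonic balls of $\mu$ centred at $0$, with $\mu(\Lambda_t)=t$ (see §2.1).

**Theorem** (Bou-Rabee–Gwynne [1]). *Let $t,\delta>0$ and $n=\lfloor t/\varepsilon\rfloor$. Let $\mathcal C$ be either $A_n$ or the sandpile cluster with initial mass $t/\varepsilon$. With probability tending to $1$ as $\varepsilon\to0$,*
$$
\{z:\operatorname{dist}(z,\Lambda_t^c)\ge\delta\}\ \subset\ \bigcup_{x\in\mathcal C}H_x\ \subset\ \{z:\operatorname{dist}(z,\Lambda_t)\le\delta\}.\tag{1}
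$$

**Previous work.** To my knowledge, the only existing proof is that of [1]. It starts from the convergence of the walk to Liouville Brownian motion [3] and proves convergence of Green kernels, Poisson problems and expected exit times. It then proves that the sandpile odometer converges, through a discrete obstacle problem, and deduces the inner bound by the method of Lawler, Bramson and Griffeath [8].

For the outer bound, [1] finds "good annuli" for the free field and proves a second-moment estimate on them. It then adapts the iteration of Duminil-Copin, Lucas, Yadin and Yehudayoff [4], which pauses and restarts walkers using the Abelian property. The sandpile requires a separate iteration.

**What is new.** The statement is unchanged. The proof is shortened by three observations.

1. Any subsequential limit of Green kernels is positive and superharmonic, and the inner bound needs no further identification of it. This removes the discrete odometer, the discrete obstacle problem and Liouville Brownian motion.
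2. A hitting probability of order $1/\log(1/r)$ at scale $r$ suffices, both for compactness of harmonic functions and for the outer bound. Such a bound holds at every location, so no good annuli are needed.
3. A set of small mass is so hard to cross that Markov's inequality gives the outer bound for the original process. No walker is paused, and the same argument covers the sandpile.

We import the construction of the limit shape [2], volume and Green kernel bounds [3], and the invariance principle modulo time change [6]. All are also inputs to [1], and none concerns a discrete growth model. We use no result from §§3–8 of [1].

The Green kernel criterion for the inner bound comes from [8], and we implement it with a martingale of the kind used in [7]. Deducing an outer bound from an inner bound and a hitting estimate is the strategy of [4]. The oscillation argument in Lemma 3 is the classical one from elliptic regularity. The reduction to small clusters follows [1].

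## 2. Inputs and reductions

Write $B_r(z)$ for an open Euclidean disc and $B_r=B_r(0)$. In Euclidean expressions, a vertex stands for its position. Let $V(E)$ be the set of vertices with position in $E$, and put $V(z,r)=V(B_r(z))$. Let $[E]$ be the set of vertices whose cells are contained in $E$.

We use the scale invariance of the quantum cone [5, Proposition 4.13(i)] and of SLE. For each $\lambda>0$ there is a random $R_\lambda>0$ such that
$$
\big(\lambda^{-1}\mu(R_\lambda\,\cdot),\ R_\lambda^{-1}\eta(\lambda\,\cdot)\big)\overset{d}{=}(\mu,\eta).\tag{2}
$$

### 2.1. Harmonic balls

The sets $\Lambda_t$ are constructed from $\mu$ by an obstacle problem [2, Theorems 1.1 and 5.5, Lemma 3.2]. Almost surely they have the following properties.

- They are bounded, connected, open sets containing $0$. They increase with $t$, satisfy $\mu(\Lambda_t)=t$, and have diameter tending to $0$ as $t\to0$.
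- The solution $u_t$ of the obstacle problem is nonnegative, continuous off $0$, and zero outside $\Lambda_t$. It satisfies $\Delta u_t=\mu|_{\Lambda_t}-t\delta_0$.

Since $u_t$ has compact support, it is the logarithmic potential of its Laplacian. Hence
$$
\int_{\Lambda_t}\log|z-w|\,\mu(dw)\ge t\log|z|\quad\text{for all }z,\quad\text{with equality if }z\notin\Lambda_t.\tag{3}
$$

The results of [2] are stated for a whole-plane free field with a logarithmic singularity. With singularity $-\gamma\log|\cdot|$, this field agrees in law with $h$ on $B_1$. The construction is local, and it commutes with rescaling space and mass. It therefore applies to $h$ for small $t$, and by (2) for all $t$. This is how $\Lambda_t$ is defined in [1]. The harmonic balls of the rescaled measure in (2) are $R_\lambda^{-1}\Lambda_{\lambda t}$.

We need (3) only through the following standard consequence (compare [10]).

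**Lemma 1.** *If $f\ge0$ is superharmonic on $D=\Lambda_s$, then $\int_Df\,d\mu\le sf(0)$.*

*Proof.* The Green function of $D$ is $G(w,z)=\mathbb E_z\log|W-w|-\log|z-w|$, where $W\notin D$ is the exit point of Brownian motion started at $z$. Applying (3) at $W$ and at $z$ gives
$$\int_DG(w,z)\,\mu(dw)\le sG(0,z).$$
Integrating in $z$ proves the lemma for Green potentials. By the Riesz decomposition, $\min(f,kG(\cdot,0))$ is a Green potential, and it increases to $f$ as $k\to\infty$. ∎

### 2.2. Two reductions

First, for each fixed $t$, almost surely
$$
\Lambda_t=\bigcup_{s<t}\Lambda_s.\tag{4}
$$
Indeed, if (4) fails, then $t=\inf\{s:Q\subset\Lambda_s\}$ for some disc $Q$ with rational centre and radius. These countably many random variables have only countably many atoms. So (4) holds almost surely for some $t$. By (2), its probability does not depend on $t$.

Second, it suffices to prove the theorem, for every $t$, on the event
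$$
\Lambda_t\subset B_{1/4}.\tag{5}
$$
To see this, let $e(t,\varepsilon)$ be the infimum of the $\delta$ for which (1) holds. The theorem says that $e(t,\varepsilon)\to0$ in probability. By (2),
$$\big(R_\lambda^{-1}e(t,\varepsilon),\ R_\lambda^{-1}\Lambda_t\big)\overset d=\big(e(t/\lambda,\varepsilon/\lambda),\ \Lambda_{t/\lambda}\big).$$
Since $R_\lambda$ does not depend on $\varepsilon$, the restricted theorem gives $e(t,\varepsilon)\to0$ in probability on $\{R_\lambda^{-1}\Lambda_t\subset B_{1/4}\}$. This event has probability $\mathbb P(\Lambda_{t/\lambda}\subset B_{1/4})$, which tends to $1$ as $\lambda\to\infty$.

### 2.3. Random walk estimates

For a finite vertex set $U$, let $g_U(x,y)$ be the expected number of visits to $y$ by the walk from $x$ before it leaves $U$, divided by $\deg y$. This kernel is symmetric and increasing in $U$, and it vanishes unless $x,y\in U$. The function $g_U(\cdot,y)$ is superharmonic on $U$ and harmonic on $U\setminus\{y\}$.

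We quote five results. The constants $p,q,C_0>0$ depend only on $\gamma$. Statements (b)–(d) hold with probability tending to $1$ as $\varepsilon\to0$, simultaneously for all the vertices and radii indicated.

**(a)** [3, Lemma A.1] Outside an event whose probability is polynomially small as $r\to0$, we have $r^q\le\mu(B_r(z))\le r^p$ for all $z\in B_{1-r}$.

**(b)** [3, Lemma 2.4] Every cell meeting $B_{3/4}$ has diameter at most $\varepsilon^p$.

**(c)** [3, Lemmas 5.4 and 5.6] Fix $\zeta\in(0,1)$. For $x,y\in U=[B_{3/4}]$ we have $g_U(x,y)\le\varepsilon^{-\zeta}$. If $|x-y|\ge\varepsilon^p$, then also $g_U(x,y)\le C_0\log(1/|x-y|)+C_0$.

**(d)** [3, Lemma 4.4] If $r\ge\varepsilon^p$, $B_r(x)\subset B_{3/4}$ and $|x-y|<r/3$, then
$$g_{[B_r(x)]}(x,y)\ge C_0^{-1}\log\min\big(r/|x-y|,\ \varepsilon^{-1}\big)-1.$$

**(e)** [6, Theorem 3.4], in the form stated in [3, §1.2]. Given $(h,\eta)$, consider the law of the linearly interpolated walk started from the cell containing $z$. As a law on curves modulo time parametrization, its Prokhorov distance from Brownian motion started at $z$ tends to $0$ in probability, uniformly over $z$ in compact sets.

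Put $\alpha=\min(p,1)/2$, $\beta=\max(q,1)$ and $L=1+6e^{2C_0}$. By the Borel–Cantelli lemma, every sequence $\varepsilon\to0$ has a subsequence along which, almost surely, the following hold for small $\varepsilon$. Here and below, $c,C>0$ may change from line to line and depend on the environment $(h,\eta)$, but not on $\varepsilon$.

- **(P1)** Cells meeting $B_{2/3}$, and edges with an endpoint there, have diameter at most $\varepsilon^\alpha/2$. (We draw edges as straight segments.)
- **(P2)** If $z\in B_{1/2}$ and $\varepsilon^\alpha\le r\le1/8$, then $cr^\beta\le\varepsilon|V(z,r)|\le Cr^\alpha$.
- **(P3)** If $x,y\in U\subset V(B_{1/2})$, then $g_U(x,y)\le\varepsilon^{-\alpha^2/2}$. If also $|x-y|\ge\varepsilon^\alpha$, then $g_U(x,y)\le C\log(2/|x-y|)$.
- **(P4)** If $r\ge\varepsilon^\alpha$ and $B_{Lr}(z)\subset B_{1/2}$, then $g_{V(z,Lr)}(x,y)\ge1$ for all $x,y\in V(z,r)$.
- **(P5)** If $B_r(z)\subset B_{1/2}$ and $x_\varepsilon\to z$, then the position at which the walk from $x_\varepsilon$ leaves $V(z,r)$ converges in law to the uniform measure on $\partial B_r(z)$.

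Indeed, (P1) and (P3) follow from (b) and (c). Property (P2) follows from (a) along dyadic radii, because (P1) gives
$$\mu(B_{r/2}(z))\le\varepsilon|V(z,r)|\le\mu(B_{2r}(z)).$$
Property (P4) is (d) applied with radius $(L-1)r$. Property (P5) follows from (e), which covers every starting vertex since each cell contains a point lying in no other cell.

From now on we fix such a subsequence, and an environment satisfying (P1)–(P5), (4) and (5). We write $\mathbf P,\mathbf E$ for probability and expectation over the walks. By bounded convergence, it suffices to prove that (1) has $\mathbf P$-probability tending to $1$. We may assume $\delta<1/8$, and we always take $\varepsilon$ sufficiently small.

## 3. A hitting estimate and two consequences

The Green kernel has little mass near its pole. For $x\in U\subset V(B_{1/2})$ and $\varepsilon^\alpha\le\rho\le1/8$,
$$
\varepsilon\sum_{y\in V(x,\rho)}g_U(x,y)\le C\rho^{\alpha/2}.\tag{6}
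$$
To check this, halve the radius until it lies in $[\varepsilon^\alpha,2\varepsilon^\alpha)$, and use (P2) and (P3). The annulus with outer radius $r$ contributes at most $Cr^\alpha\log(4/r)\le Cr^{\alpha/2}$. The central disc contributes at most $C\varepsilon^{\alpha^2}\varepsilon^{-\alpha^2/2}\le C\rho^{\alpha/2}$.

Put $\omega=\alpha^2/(2\beta)$ and $\theta=\omega/2$, so that $\theta<\omega<\alpha$.

**Lemma 2 (hitting).** *Let $z\in B_{2/5}$ and $\varepsilon^\omega\le r\le1/(10L)$. Let $T\subset V(z,r)$ contain at least half of $V(z,r)$. From any $x\in V(z,r)$, the walk hits $T$ before leaving $V(z,Lr)$ with probability at least $c/\log(1/r)$.*

*Proof.* Let $F=\sum_{y\in T}g_{V(z,Lr)}(\cdot,y)$. By the strong Markov property at the first visit to $T$, the probability in question is at least $F(x)/\max_TF$.

By (P4), $F(x)\ge|T|$. To bound $F$ above, split the sum at distance $\rho=r^{2\beta/\alpha}\ge\varepsilon^\alpha$. Then (P3), (6) and (P2) give
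$$\max_TF\le C|T|\log(2/\rho)+C\varepsilon^{-1}r^\beta\le C|T|\log(1/r).\qquad∎$$

**Lemma 3 (compactness).** *Let $O\subset B_{1/4}$ be open. Suppose that, for each compact $K\subset O$ and all small $\varepsilon$, the functions $f_\varepsilon$ are discrete harmonic and uniformly bounded on $V(K)$. Then there are a harmonic function $f$ on $O$ and a subsequence along which $\max_{V(K)}|f_\varepsilon-f|\to0$ for every compact $K\subset O$.*

*Proof.* Fix a small $r$, and let $B_{2Lr}(z)$ lie in a fixed compact subset of $O$. Let $a$ and $b$ be the minimum and maximum of $f_\varepsilon$ on $V(z,2Lr)$. The functions $f_\varepsilon-a$ and $b-f_\varepsilon$ are nonnegative on this set, which contains the walk up to and including its exit from $V(z,Lr)$.

One of these two functions is at least $(b-a)/2$ on at least half of $V(z,r)$. By Lemma 2 and optional stopping, it is at least $c(b-a)/\log(1/r)$ on all of $V(z,r)$. Hence
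$$\operatorname*{osc}_{V(z,r)}f_\varepsilon\le\Big(1-\frac{c}{\log(1/r)}\Big)\operatorname*{osc}_{V(z,2Lr)}f_\varepsilon .$$
Iterate over $r=(2L)^{-k}$. Since $\sum1/k=\infty$, for each compact $K\subset O$ we get
$$\lim_{r\to0}\ \limsup_{\varepsilon\to0}\ \sup_{z\in K}\ \operatorname*{osc}_{V(z,r)}f_\varepsilon=0.$$
The Arzelà–Ascoli argument now gives a continuous subsequential limit $f$. By optional stopping and (P5), $f$ has the mean value property on small circles, so it is harmonic. ∎

**Lemma 4 (small sets are hard to cross).** *There is $m_0>0$ such that the following holds for $\varepsilon\le m\le m_0$. Let $S$ be a vertex set with $\varepsilon|S|\le m$, and let $x\in V(B_{3/8})$. The probability that the walk from $x$ is in $S$ at all times before its exit from $V(x,m^\theta)$ is at most $m^2$.*

*Proof.* Put $r=m^\omega\ge\varepsilon^\omega$. For small $m$ and $y\in B_{2/5}$, (P2) gives $\varepsilon|V(y,r)|\ge cm^{\alpha^2/2}\ge2m$. So Lemma 2 applies to $T=V(y,r)\setminus S$.

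Divide the walk into consecutive trials, where a trial starting at $y$ ends on leaving $V(y,Lr)$. By (P1), each trial moves the walk by less than $(L+1)r$. The first $\ell=\lfloor m^{-\theta}/(L+1)\rfloor$ trials therefore take place in $V(x,m^\theta)\subset V(B_{2/5})$.

Given the past, each of these trials visits $S^c$ with probability at least $c/\log(1/m)$. The probability that none does is at most $\exp(-c\ell/\log(1/m))$, which is at most $m^2$ for small $m$. ∎

## 4. The inner bound

Fix a compact $K\subset\Lambda_t$. By (4), there is $s<t$ with $K\subset D:=\Lambda_s$. Let $U=[D]$. Then $|U|\le s/\varepsilon$. By (P1), $U$ eventually contains $V(K')$ for any given compact $K'\subset D$.

**Lemma 5.** *There is $c>0$ such that, for all small $\varepsilon$ and all $x\in V(K)$,*
$$n\,g_U(o,x)-\sum_yg_U(y,x)\ge c/\varepsilon.$$

*Proof.* Suppose not. Then along a subsequence there are vertices $x_\varepsilon\to z\in K$ such that $f_\varepsilon=g_U(\cdot,x_\varepsilon)$ satisfies
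$$\limsup_{\varepsilon\to0}\Big(\varepsilon n f_\varepsilon(o)-\varepsilon\sum_yf_\varepsilon(y)\Big)\le0.\tag{7}$$

By (P3), the $f_\varepsilon$ are uniformly bounded outside any neighbourhood of $z$. By Lemma 3, we may assume that they converge locally uniformly on $D\setminus\{z\}$ to a harmonic function $f\ge0$. Since $f$ is bounded below, it extends to a superharmonic function on $D$, possibly with $f(z)=\infty$. By (P4), $f\ge1$ near $z$. As $D$ is connected, the minimum principle gives $f(0)>0$.

We claim that
$$\liminf_{\varepsilon\to0}f_\varepsilon(o)\ge f(0).\tag{8}$$
This is clear if $z\ne0$. If $z=0$, superharmonicity of $f_\varepsilon$ gives $\liminf f_\varepsilon(o)\ge\min_{\partial B_r}f$ for every small $r$. Let $r\to0$ and use the lower semicontinuity of $f$.

Next, let $\bar f_\varepsilon$ equal $f_\varepsilon(y)$ on the cell $H_y$. This defines it $\mu$-almost everywhere, and $\varepsilon\sum_yf_\varepsilon(y)=\int_D\bar f_\varepsilon\,d\mu$. Fix a small $\rho>0$. On $D\setminus B_\rho(z)$, bounded convergence applies. The cells meeting $B_\rho(z)$ eventually have their vertices in $V(x_\varepsilon,2\rho)$, so (6) bounds their contribution. Thus
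$$I:=\limsup_{\varepsilon\to0}\ \varepsilon\sum_yf_\varepsilon(y)\le\int_{D\setminus B_\rho(z)}f\,d\mu+C\rho^{\alpha/2}<\infty.$$
Letting $\rho\to0$ and using Lemma 1 gives $I\le sf(0)$. Since $I$ is finite, $s<t$ and $f(0)\in(0,\infty]$, we have $I<tf(0)$. Together with (8) and $\varepsilon n\to t$, this contradicts (7). ∎

Fix $x\in V(K)$ and put $\varphi=g_U(\cdot,x)$. By (P3), $0\le\varphi\le\varepsilon^{-1/4}$.

Let $Y_k$ be the first vertex outside $A_{k-1}\cap U$ visited by the $k$th walk. If $Y_k\in U$, that walk settles at $Y_k$. So the $Y_k$ that lie in $U$ are distinct. Since $\varphi$ vanishes off $U$,
$$\sum_{k\le n}\varphi(Y_k)\le\sum_y\varphi(y).\tag{9}$$

If $x\notin A_{k-1}$, then $\varphi$ is harmonic on $A_{k-1}\cap U$. By optional stopping,
$$Z_j=\sum_{k\le j}\mathbf 1\{x\notin A_{k-1}\}\big(\varphi(o)-\varphi(Y_k)\big)$$
is a martingale, and its increments are bounded by $\varepsilon^{-1/4}$. If $x\notin A_n$, then (9) and Lemma 5 give $Z_n\ge c/\varepsilon$. Azuma's inequality yields
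$$\mathbf P(x\notin A_n)\le\exp\Big(-\frac{c^2\varepsilon^{-2}}{2n\varepsilon^{-1/2}}\Big)\le\exp\Big(-\frac{c^2}{2t}\,\varepsilon^{-1/2}\Big).$$
A union bound over at most $s/\varepsilon$ vertices proves
$$\mathbf P\big(V(K)\subset A_n\big)\to1\qquad\text{for every compact }K\subset\Lambda_t.\tag{10}$$

Apply (10) to a compact neighbourhood of $K$ in $\Lambda_t$, and use (P1). With probability tending to $1$, every vertex whose cell meets $K$ then belongs to $A_n\cap V(\Lambda_t)$. Taking $K=\{z:\operatorname{dist}(z,\Lambda_t^c)\ge\delta\}$ gives the first inclusion in (1).

## 5. The outer bound

Put $d(x)=\operatorname{dist}(x,\Lambda_t)$ and
$$M(R)=\varepsilon\,\big|\{x\in A_n:d(x)>R\}\big|.$$
At least $\mu(K)/\varepsilon$ cells meet a compact set $K\subset\Lambda_t$. By the last paragraph of §4, $M(0)\le t-\mu(K)$ with probability tending to $1$. Since $\mu(\Lambda_t)=t$, it follows that
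$$M(0)\to0\quad\text{in probability}.\tag{11}$$

**Lemma 6.** *If $\varepsilon\le m\le m_0$, $R\ge0$ and $R+3m^\theta\le\delta$, then*
$$\mathbf E\big[M(R+3m^\theta)\,\mathbf 1\{M(R)\le m\}\big]\le tm^2.$$

*Proof.* The set $S_k=\{x\in A_{k-1}:d(x)>R\}$ is determined by the first $k-1$ walks. If $M(R)\le m$, then $\varepsilon|S_k|\le m$ for every $k\le n$.

Suppose that the $k$th walk settles at a vertex with $d>R+3m^\theta$. Let $x$ be the first vertex it visits with $d(x)>R+m^\theta$. By (P1), $d(x)\le R+2m^\theta$. Hence $x\in V(B_{3/8})$, and $R<d<R+3m^\theta$ throughout $V(x,m^\theta)$.

The walk is therefore unsettled from its arrival at $x$ until it leaves $V(x,m^\theta)$, so it lies in $S_k$ during that time. By Lemma 4 and the strong Markov property,
$$\mathbf P\big(\varepsilon|S_k|\le m\text{ and walk }k\text{ settles in }\{d>R+3m^\theta\}\big)\le m^2.$$
Sum over $k\le n$ and multiply by $\varepsilon$. ∎

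Fix $a\in(0,m_0]$. For $j\ge0$, put
$$a_j=2^{-j}a,\qquad R_j=3\sum_{i<j}a_i^\theta.$$
Take $a$ small enough that $R_j\le\delta/2$ for all $j$. Let $J$ be the first index with $a_J<\varepsilon$. For $j<J$, Lemma 6 and Markov's inequality give
$$\mathbf P\big(M(R_j)\le a_j,\ M(R_{j+1})>a_{j+1}\big)\le2ta_j.$$
Since $M$ takes values in $\varepsilon\mathbb Z$, the bound $M(R_J)\le a_J$ forces $M(\delta/2)=0$. Therefore
$$\mathbf P\big(M(\delta/2)>0\big)\le\mathbf P\big(M(0)>a\big)+4ta.$$

Let $\varepsilon\to0$, using (11), and then let $a\to0$. With probability tending to $1$, every vertex of $A_n$ is within $\delta/2$ of $\Lambda_t$. By (P1), the second inclusion in (1) follows. This proves the theorem for IDLA. ∎

## 6. The divisible sandpile

Let $N=t/\varepsilon$ and let $\sigma\le1$ be the final configuration. Call $x$ *full* if $\sigma(x)=1$. We represent $\sigma$ by a single stopped walk, using the classical filling scheme (see [9]).

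Let $i_k(x)$ be the mass arriving at $x$ in round $k$, with $i_0=N\mathbf 1_o$. Let $e_k(x)\le i_k(x)$ be the excess that $x$ then sends on. Run a walk $X$ from $o$. If it is still running and is at $x$ at time $k$, stop it with probability $1-e_k(x)/i_k(x)$. Call the stopping time $\xi$.

By induction, $N\,\mathbf P(\xi\ge k,X_k=x)=i_k(x)$. The walk moves on only from full vertices. There are at most $N$ of these, so $\xi<\infty$ almost surely. Since $\sigma=\sum_k(i_k-e_k)$,
$$\sigma(x)=N\,\mathbf P(X_\xi=x),\qquad X_k\text{ is full for all }k<\xi.\tag{12}$$

**Inner bound.** Take $K$ and $U$ as in §4. Suppose that $x\in V(K)$ is not full, and put $\varphi=g_U(\cdot,x)$. The walk does not visit $x$ before time $\xi$. Optional stopping at the earlier of $\xi$ and the exit time from $U$ gives
$$N\varphi(o)\le N\,\mathbf E\varphi(X_\xi)=\sum_y\sigma(y)\varphi(y)\le\sum_y\varphi(y).$$
This contradicts Lemma 5, since $N\ge n$. So every vertex of $V(K)$ is full for small $\varepsilon$, and the first inclusion in (1) follows as before.

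**Outer bound.** Now put $M(R)=\varepsilon\sum_{d(x)>R}\sigma(x)$. As in (11), $M(0)\to0$. Take $a_j$, $R_j$ and $J$ as in §5, with also $a\le1/(2t)$.

Suppose that $j<J$ and $M(R_j)\le a_j$. The set $S$ of full vertices with $d>R_j$ then satisfies $\varepsilon|S|\le a_j$. By (12), the argument of Lemma 6 applies to $X$ with this set $S$. It gives
$$M(R_{j+1})=t\,\mathbf P\big(d(X_\xi)>R_{j+1}\big)\le ta_j^2\le a_{j+1}.$$
For small $\varepsilon$ we have $M(0)\le a$, so by induction $M(\delta/2)\le a_J<\varepsilon$. Thus no full vertex has $d>\delta/2$. Every vertex of the cluster is either $o$ or a neighbour of a full vertex, so (P1) gives the second inclusion in (1). ∎
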